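\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\bf Bounding the Roughening Transition of Solid-On-Solid Models
by Matching Reflection Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive rigorous bounds on the roughening couplings of three
Solid-On-Solid models on the square lattice. The method compares the
reflection clusters at the height levels $+\frac12$ and $-\frac12$. We prove
that the Absolute Value Solid-On-Solid model is rough whenever $x=e^{-K}$
satisfies $x^4+2x\ge1$. Together with van Beijeren's classical bound this gives
\[
0.7452<K_R^{ASOS}<0.8814 .
\]
The best explicit lower bound that we know in the literature is $0.173$, and
the Monte Carlo estimate is $0.80608(2)$. For the Discrete Gaussian model and
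the XY model we prove $K_R^{DG}\ge\frac12\ln2$ and $\beta_R^{XY}\le2.06$. No
simulation and no assumption on the renormalization group flow is used.
\end{abstract}

\section{Introduction}

The roughening transition of a Solid-On-Solid (SOS) model is hard to locate,
because the corrections to scaling at a Kosterlitz-Thouless (KT) transition are
logarithmic. Hasenbusch and Pinn \cite{HP} got around this difficulty by
matching Monte Carlo data with those of the exactly solvable BCSOS model. For
the Absolute Value SOS (ASOS) model, the Discrete Gaussian (DG) model and the
XY model they found
\begin{equation}\label{mc}
K_R^{ASOS}=0.80608(2),\qquad K_R^{DG}=0.6653(2),\qquad
\beta_R^{XY}=1.1199(1).
\end{equation}
These are statistical estimates, and they presuppose a common renormalization
group flow.

The existence of the rough phase was proved by Fr\"ohlich and Spencer
\cite{FS}, and much has since been proved about the nature of the transition.
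Far less is known rigorously about its position. For the ASOS model, the
explicit range of couplings known to be rough \cite{LO} ends at about one
fifth of the value in eq.~(\ref{mc}). Earlier work is reviewed in section~5.

In the present paper we extend this range to more than $92\%$ of the Monte
Carlo value. The ASOS roughening coupling is thereby confined to an interval
whose two ends are both within $10\%$ of the numerical estimate. We also
enlarge the ranges for the DG and XY models.

The idea is to match a model with its own mirror image. In a smooth surface at
height $0$, the reflection clusters at both levels $\pm\half$ percolate. We
show that for weak enough coupling planarity does not leave room for both.
The outcome is an inequality for step partition functions which holds on every
finite lattice.

Our bounds do not compete with eq.~(\ref{mc}) in numerical precision. What
they improve is the range in which roughness is proved. We obtain no new bound
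for the Ising interface, the fourth model of ref.~\cite{HP}.

Section~2 introduces the models and collects the known results that we need.
Section~3 describes the method. The bounds are stated and proved in section~4
and compared with earlier work in section~5. Section~6 concludes.

\section{Solid-On-Solid Models and Their Duals}

\subsection{Solid-On-Solid Models}

Let $\Lambda=\{0,\dots,L\}^2$ with $L\ge2$. Each site $u$ carries an integer
height $h_u$. A \emph{bond} is a nearest neighbour pair with at least one site
in the interior of $\Lambda$. The Boltzmann factor is the product over all
bonds $\{u,v\}$ of $w(h_u-h_v)$, where
\begin{equation}
w(n)=e^{-K|n|}\ \ (\mbox{ASOS}),\qquad
w(n)=e^{-Kn^2}\ \ (\mbox{DG}),\qquad
w(n)=I_{|n|}(\beta)\ \ (\mbox{dual XY}).
\end{equation}
The $I_n$ are modified Bessel functions, and the couplings are normalized as
in ref.~\cite{HP}.

Unless stated otherwise, $h=0$ on the boundary $\partial\Lambda$, and $Z$ is
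the corresponding partition function. For even $L$, let $\sigma_L^2$ be the
variance of the height at the centre of $\Lambda$. The surface is
\emph{smooth} if $\sigma_L^2$ stays bounded as $L\to\infty$, and \emph{rough}
otherwise.

\subsection{Steps and Dual Spin Models}

For $0\le i,j\le L-1$, let $A_{ij}$ be the boundary arc that runs from $(i,0)$
through the left side of $\Lambda$ to $(j,L)$. Let $Z_{ij}$ be the partition
function with $h=1$ on $A_{ij}$ and $h=0$ on the rest of the boundary. This
boundary condition forces a step across the lattice.

The dual model has an angle $\theta_p$ on each of the $L^2$ plaquettes, which
we label by their lower left corners. Adjacent plaquettes are linked with the
weight $\hat w(\theta_p-\theta_{p'})$, where
$\hat w(\theta)=\sum_n w(n)e^{in\theta}$. Let
$G_L(p,p')=\langle\cos(\theta_p-\theta_{p'})\rangle$, with free boundary
conditions. Expanding the link weights and integrating over the angles gives a
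sum over integer flows with a unit source at $p$ and a unit sink at $p'$. For
plaquettes in the bottom and top rows these flows, rotated by $90^\circ$, are
the height gradients of a stepped surface. Hence
\begin{equation}\label{duality}
Z_{ij}/Z=G_L\bigl((i,0),(j,L-1)\bigr).
\end{equation}

For the XY model $\hat w=e^{\beta\cos\theta}$. For the ASOS model
$\hat w\propto\exp(2\sum_{k\ge1}e^{-Kk}\cos(k\theta)/k)$. For the DG model
$\hat w$ is the Villain weight, a limit of chains of XY links \cite{AHPS}. In
all three cases Ginibre's inequality \cite{Gin} therefore holds on every finite
graph: for integer vectors $m,n$,
\begin{equation}
\langle\cos(m\cdot\theta)\cos(n\cdot\theta)\rangle\ge
\langle\cos(m\cdot\theta)\rangle\,\langle\cos(n\cdot\theta)\rangle .
\end{equation}
Thus the two-point function cannot decrease when the Boltzmann factor is
multiplied by a nonnegative function of $\theta_p-\theta_{p'}$ with
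nonnegative cosine coefficients. In particular, it cannot decrease when a link
is added, or when a link is contracted (take a limit of Fej\'er kernels). It
follows that $G_L(p,p')\le G(p'-p)$, where $G$ is the infinite volume
two-point function.

\subsection{Known Results on the Surface Width}

The following results are needed only in section~4.3.

\begin{itemize}
\item[(K1)] For each of the three models, one of two alternatives holds
\cite{Ldich}. If the surface is smooth, the measures on centred boxes converge
locally to a translation invariant, ergodic Gibbs measure. If it is rough,
then $\sigma_L^2\ge c\ln L$ for large $L$, with a universal $c>0$.

\item[(K2)] For the DG and dual XY models, the surface is smooth if and only
if $G$ decays exponentially \cite{Lbij}.

\item[(K3)] Consider a translation invariant, ergodic bond percolation on
$\Z^2$ that satisfies the FKG inequality and has finite energy. The last
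condition means that each state of a bond has positive conditional probability
given all other bonds. Then the configuration and its planar dual do not both
percolate. This combines the uniqueness of infinite clusters \cite{BK} with the
non-coexistence theorem of ref.~\cite{She}; see also
\cite[Theorem~1.5]{DRT}.

\item[(K4)] If $\ln w$ is concave, the heights satisfy the FKG inequality, and
each height has a log-concave distribution \cite{She,LO}.
\end{itemize}

\section{The Matching Method}

\subsection{Reflection Clusters}

Write the Boltzmann factor as a product $\prod_cW_c(h)$ over \emph{cells}. The
cells will be either the bonds, or triangles of a planar triangulation of
$\Lambda$. A \emph{cluster rule} at level $\half$ is a decomposition
$W_c(h)=\sum_\pi W_c(h,\pi)$ into nonnegative terms, labelled by the
partitions $\pi$ of the sites of $c$, such that
\begin{itemize}
\item[(R1)] $W_c(h,\pi)=0$ if some class of $\pi$ contains heights on both
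sides of $\half$;
\item[(R2)] $W_c(h,\pi)$ is unchanged when $h\to1-h$ is applied to one class
of $\pi$.
\end{itemize}
Given $h$, each cell independently chooses $\pi$ with probability
$W_c(h,\pi)/W_c(h)$. Two sites in the same class are joined by an \emph{open}
bond, and the connected components are the \emph{clusters}. By (R2),
reflecting a cluster preserves the joint weight. The \emph{mirror rule}, at
level $-\half$, is the same rule applied to $-h$.

When the cells are bonds, we use the rule of the valleys-to-mountains
reflection algorithm \cite{VMR}. A bond whose heights lie on different sides of
$\half$ is closed. Any other bond is closed with probability
\begin{equation}\label{vmr}
w(h_u+h_v-1)/w(h_u-h_v).
\end{equation}

\subsection{A Crossing Criterion}

Let $H$ be the event that an open path at level $\half$ joins the left and
right sides of $\Lambda$. Let $V$ be the event that an open path at level
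$-\half$ joins the bottom and top sides. By (R1) and the boundary condition,
the first path stays in $\{h\le0\}$ and the second in $\{h\ge0\}$. All our
rules are symmetric under exchange of the two coordinates, so $P(H)=P(V)$.

\begin{lemma}\label{criterion}
If $P(H)+P(V)\le1$, then $\sum_{i,j}Z_{ij}/Z\ge\half$.
\end{lemma}

\begin{proof}
Let $D_{ij}$ be the event that no cluster at level $\half$ meets both $A_{ij}$
and $\partial\Lambda\setminus A_{ij}$. On $D_{ij}$, reflect every cluster that
meets $A_{ij}$. This is a weight preserving bijection onto the configurations
with the stepped boundary condition, since by (R1) these have no cluster
meeting both arcs. Hence $P(D_{ij})=Z_{ij}/Z$.

Suppose that $H$ fails. Let $C$ be the union of the clusters that meet the left
side, and let $(i,0)$ and $(j,L)$ be the rightmost sites of $C$ on the bottom
and top sides. Then $i,j\le L-1$ and $C\cap\partial\Lambda\subset A_{ij}$. An
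open path from $A_{ij}$ to the opposite arc would have to avoid $C$. It would
therefore start on the top side strictly between $(0,L)$ and $(j,L)$, or on the
bottom side strictly between $(0,0)$ and $(i,0)$. By planarity it would meet
the open path that joins $(j,L)$, respectively $(i,0)$, to the left side. This
is a contradiction, so $D_{ij}$ occurs. We conclude that
$\sum_{i,j}P(D_{ij})\ge1-P(H)\ge\half$.
\end{proof}

\section{Rigorous Results}

Let $x_*=0.47462\ldots$ be the positive root of $x^4+2x=1$, and let
$K_*=-\ln x_*=0.7452\ldots$

\begin{theorem}\label{main}
Consider one of the following models on the square lattice:
\begin{itemize}
\item[(a)] the ASOS model with $0<K\le K_*$;
\item[(b)] the DG model with $0<K\le\half\ln2$;
\item[(c)] the dual XY model with $I_1(\beta)/I_0(\beta)\ge1/\sqrt2$, which
includes all $\beta\ge2.06$.
\end{itemize}
Then, for every $L\ge2$,
\begin{equation}\label{step}
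\sum_{i,j=0}^{L-1}Z_{ij}/Z\ \ge\ \half .
\end{equation}
The dual spin model has infinite susceptibility, $\sum_pG(p)=\infty$. The
surface is rough, with $\sigma_L^2\ge c\ln L$ for large $L$.
\end{theorem}

By eq.~(\ref{step}), the cheapest step across the lattice costs a free energy
of at most $\ln(2L^2)$. We prove eq.~(\ref{step}) in sections~4.1 and~4.2, and
the remaining statements in section~4.3.

\subsection{The ASOS Model}

Put $x=e^{-K}$. The hypothesis $K\le K_*$ reads
\begin{equation}\label{hyp}
\frac{x}{1-x^4}\ge\half .
\end{equation}
Let $\omega^-$ be the set of bonds that are open at level $\half$ and have both
heights $\le0$. By eq.~(\ref{vmr}), given $h$, the bonds of $\omega^-$ are
closed independently, with probability
\begin{equation}\label{close}
c(h_u,h_v)=
\begin{cases}
x^{1+2\min(|h_u|,|h_v|)} & \mbox{if } h_u,h_v\le0,\\
1 & \mbox{otherwise.}
\end{cases}
\end{equation}
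Define $\omega^+$ in the same way from $-h$. Then $H$ is a crossing event for
$\omega^-$, and $V$ is one for $\omega^+$.

Orient all bonds to the right or upwards, from \emph{tail} to \emph{head}. Each
interior site $v$ has two incoming and two outgoing bonds. We compare
$\omega^-$ with an auxiliary process $\eta^-$ on the bonds with interior head.
Given $h$, the incoming pairs of different sites are independent in $\eta^-$,
and the pair at $v$ is distributed as follows:
\begin{itemize}
\item if $h_v<0$, both bonds are open;
\item if $h_v>0$, both bonds are closed;
\item if $h_v=0$, the states (open, open) and (closed, closed) each have
probability $x/2$, and each mixed state has probability $(1-x)/2$.
\end{itemize}
We write $\preceq$ for stochastic domination, with closed $<$ open.

\begin{lemma}\label{local}
Assume eq.~(\ref{hyp}). Fix an interior site $v$ and all heights other than
$h_v$. After averaging over $h_v$, the incoming pair at $v$ satisfies
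$\omega^-\preceq\eta^-$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the tails of the two bonds, and let
$\rho(n)\propto\prod_{u\sim v}x^{|n-h_u|}$ be the conditional law of $h_v$. For
$m\ge0$ put $c_i(m)=c(h_{u_i},-m)$.

The nontrivial decreasing events for a pair of bonds are ``bond $i$ is
closed'', ``both are closed'' and ``at least one is closed''. We must show that
each is at least as likely for $\omega^-$ as for $\eta^-$. The values $h_v>0$
contribute equally to both processes. It therefore suffices to prove
\begin{align}
\sum_{m\ge0}\rho(-m)\,c_i&\ \ge\ \half\,\rho(0),\qquad i=1,2,\label{i1}\\
\sum_{m\ge0}\rho(-m)\,c_1c_2&\ \ge\ \tfrac x2\,\rho(0),\label{i2}\\
\sum_{m\ge0}\rho(-m)\,(c_1+c_2-c_1c_2)&\ \ge\ (1-\tfrac x2)\,\rho(0).\label{i3}
\end{align}

Lowering $h_v$ from $0$ to $-m$ multiplies the weight of the bond to a
neighbour $u$ by
\[
g_u=x^{|m+h_u|-|h_u|}\ge x^m .
\]
Define $\bar c_i=x^{m+1}/g_{u_i}$, so that $\bar c_i\le x$. We also have
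$\bar c_i\le c_i$. This is clear if $h_{u_i}>0$, since then $c_i=1$. If
$h_{u_i}=-k\le0$ there is equality, because $|m-k|+2\min(m,k)=m+k$.

The left sides of eqs.~(\ref{i1})--(\ref{i3}) are increasing in
$c_1,c_2\in[0,1]$, so we may replace $c_i$ by $\bar c_i$. Using $g_u\ge x^m$
for the two outgoing bonds, we get
\begin{equation}
\frac{\rho(-m)}{\rho(0)}\ \ge\ x^{2m}g_{u_1}g_{u_2}
=\frac{x^{4m+2}}{\bar c_1\bar c_2}.
\end{equation}
Since $\bar c_i\le x$, the $m$-th terms of the three sums, divided by
$\rho(0)$, are at least
\[
x^{4m+1},\qquad x^{4m+2},\qquad
x^{4m+2}\Bigl(\frac1{\bar c_1}+\frac1{\bar c_2}-1\Bigr)\ge x^{4m+1}(2-x).
\]
Summation over $m$ gives $x/(1-x^4)$ times $1$, $x$ and $2-x$, respectively.
The three inequalities now follow from eq.~(\ref{hyp}).
\end{proof}

\begin{lemma}\label{global}
Assume eq.~(\ref{hyp}). Then $\omega^-\preceq\eta^-$ on the set of all bonds
with interior head.
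\end{lemma}

\begin{proof}
List the interior sites as $v_1,\dots,v_N$, in order of decreasing coordinate
sum. Let $\zeta_k$ be the process in which the incoming pairs of
$v_1,\dots,v_k$ follow the rule for $\eta^-$, and the other pairs follow the
rule for $\omega^-$. Thus $\zeta_0=\omega^-$ and $\zeta_N=\eta^-$.

The processes $\zeta_{k-1}$ and $\zeta_k$ differ only in the rule at $v_k$. The
rules for the other pairs do not involve $h_{v_k}$. Indeed, the only other
bonds touching $v_k$ are its outgoing bonds. Their heads, if interior, come
earlier in the list, and the rule for $\eta^-$ depends only on the height at
the head.

Conditionally on all heights except $h_{v_k}$, the pair at $v_k$ is therefore
independent of the other pairs, and these have the same law in both processes.
Lemma~\ref{local} gives $\zeta_{k-1}\preceq\zeta_k$.
\end{proof}

Rotate $\Lambda$ by $180^\circ$ and replace $h$ by $-h$. Lemma~\ref{global}
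then becomes $\omega^+\preceq\eta^+$ on the bonds with interior tail. In
$\eta^+$ the outgoing pair at $v$ is open if $h_v>0$, is closed if $h_v<0$, and
has the law given above if $h_v=0$.

For an incoming bond $e$ at $v$, let $\tau e$ be the outgoing bond at $v$
perpendicular to $e$. The law at $h_v=0$ is invariant under the exchange of
open and closed, and under the exchange of the two bonds. Hence $\eta^-$ and
$\eta^+$ can be realized together in such a way that
\begin{equation}\label{match}
\tau e\mbox{ is open in }\eta^+\iff e\mbox{ is closed in }\eta^- .
\end{equation}
The translate $e+(\half,\half)$ is exactly the dual bond that crosses $\tau e$.
So eq.~(\ref{match}) says that \emph{$\eta^-$, shifted by $(\half,\half)$, is
the planar dual of $\eta^+$}.

\begin{proof}[Proof of eq.~(\ref{step}) in case (a)]
A boundary site belongs to at most one bond. On $H$ there is thus an
$\omega^-$-path that starts on the left side, has all its other sites in the
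interior, and ends in column $L-1$. All its bonds have interior heads. Let $H'$
be the event that $\eta^-$ contains such a path. By Lemma~\ref{global},
$P(H)\le P(H')$.

Likewise $P(V)\le P(V')$, where $V'$ is the event that $\eta^+$ contains a path
that starts on the top side, has all its other sites in the interior, and ends
in row $1$.

Suppose that $H'$ and $V'$ both occur. After the shift by $(\half,\half)$, the
first path crosses the rectangle $[\half,L-\half]\times[1,L]$ horizontally. The
second path crosses the same rectangle vertically. The two must intersect, so
some $e$ is open in $\eta^-$ while $\tau e$ is open in $\eta^+$. This
contradicts eq.~(\ref{match}). Hence $P(H)+P(V)\le1$, and
Lemma~\ref{criterion} applies.
\end{proof}

\subsection{The Discrete Gaussian and XY Models}

Lemma~\ref{local} relies on the linear growth of the ASOS potential. For the
other two models we use a different matching. Put $r_k=w(k+1)/w(k)$. The
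property we need is
\begin{equation}\label{curv}
\half\le r_k/r_{k-1}\le1\qquad\mbox{for all }k\ge0 .
\end{equation}
Since $r_{-1}=1/r_0$, it implies that $w$ is nonincreasing in $|n|$.

For the DG model $r_k/r_{k-1}=e^{-2K}$, so eq.~(\ref{curv}) is condition (b).
For the XY model, the case $k=0$ is condition (c), as $I_1\le I_0$. The cases
$k\ge1$ are the classical Tur\'an inequalities, valid for all $\beta$. They
follow from the product formula
\begin{equation}
I_\mu I_\nu=\sum_{m\ge0}
\frac{(2m+\mu+\nu)!\,(\beta/2)^{2m+\mu+\nu}}
{m!\,(m+\mu+\nu)!\,(m+\mu)!\,(m+\nu)!},
\end{equation}
in which the $m$-th terms of $I_{k-1}I_{k+1}$ and $I_k^2$ have the ratio
$(m+k)/(m+k+1)\in[\half,1)$.

The ratio $I_1/I_0$ increases with $\beta$, its derivative being a variance.
The power series give $I_1(2.06)>1.6819$ and $I_0(2.06)<2.3778$, so the ratio
exceeds $0.7073>1/\sqrt2$ for all $\beta\ge2.06$.

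\paragraph{Passing to triangles.}
Take as cells the triangles $\{a,a+(1,0),a+(0,1)\}$ with
$a\in\{0,\dots,L-1\}^2$, and give them the weight
\[
W(h_1,h_2,h_3)=w(h_1-h_2)\,w(h_2-h_3)\,w(h_1-h_3).
\]
This adds one diagonal to each plaquette, as well as the edges along the bottom
and left sides. Denote the new partition functions by $Z^\triangle$ and
$Z_{ij}^\triangle$.

As in eq.~(\ref{duality}), $Z_{ij}^\triangle/Z^\triangle$ is a two-point
function of the dual spin model, now on a honeycomb lattice, multiplied by a
factor $r_0\le1$ from the bottom edge at the step. Contracting the links dual
to the diagonals restores the square lattice spin model. By section~2.2,
\begin{equation}\label{tri}
Z_{ij}^\triangle/Z^\triangle\le Z_{ij}/Z .
\end{equation}

\paragraph{The cluster rule.}
Fix the distances $|h_i-\half|$ of the three heights of a cell from the level.
Let $W_0$ be the weight of the cell when all three heights are on the same side
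of $\half$. Let $W_i$ be its weight when site $i$ is alone on its side, and put
$z=\min(W_1,W_2,W_3)$. To the partitions allowed by (R1) we assign the weights
\begin{equation}\label{rule}
\{1|2|3\}:\ z,\qquad
\{i|jk\}:\ W_i-z,\qquad
\{123\}:\ W_0-W_1-W_2-W_3+2z .
\end{equation}
They sum to $W$ for every choice of sides, and they satisfy (R2).

It remains to check that the last weight is nonnegative. Since $w$ is
nonincreasing in $|n|$, we have $W_i=W_0\,t_{ij}t_{ik}$ with factors
$t_{ij}=t_{ji}\le1$. If, say, $z=W_3$, the last weight equals
\[
W_0\bigl[1+t_{13}t_{23}-t_{12}(t_{13}+t_{23})\bigr]
\ge W_0(1-t_{13})(1-t_{23})\ge0 .
\]

\begin{lemma}\label{cell}
Assume eq.~(\ref{curv}). For any heights in a cell, the partitions at the
levels $\pm\half$ can be coupled so that each site of height $0$ is a singleton
in at least one of them.
\end{lemma}

\begin{proof}
Let $q_\pm$ be the probability of $\{1|2|3\}$ at level $\pm\half$. At level
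$\half$ it equals $z/W(h)$. The claim certainly holds if $q_++q_-\ge1$. Up to
permutations and $h\to-h$, there are four cases in which a height vanishes.
Below, $j,k\ge1$.

\emph{Heights $(0,j,k)$.} The site of height $0$ is alone below $\half$, so it
is a singleton at that level.

\emph{Heights $(0,0,0)$.} Here $q_\pm=r_0^2=r_0/r_{-1}\ge\half$.

\emph{Heights $(0,0,k)$.} At level $\half$ the present weight is
$W_3=w(0)w(k)^2$, while $W_1=W_2=w(1)w(k-1)w(k)$. Since $r_{k-1}\le r_0$, we
have $z=W_3$, and so $q_+=1$.

\emph{Heights $(0,j,-k)$.} At level $\half$ the present weight is $W_2$, and
\begin{align*}
W_1&=w(j)\,w(k+1)\,w(k+1-j),\\
W_2&=w(j)\,w(k)\,w(j+k),\\
W_3&=w(j-1)\,w(k+1)\,w(j+k).
\end{align*}
From $|k+1-j|\le j+k-1$ and $r_{j+k-1}\le r_{j-1}$ we get
\[
w(j)\,w(k+1-j)\ge w(j)\,w(j+k-1)\ge w(j-1)\,w(j+k),
\]
that is, $W_1\ge W_3$. Hence $q_+=\min(1,r_k/r_{j-1})$, and by symmetry
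$q_-=\min(1,r_j/r_{k-1})$. If $j>k$ then $q_+=1$. If $k>j$ then $q_-=1$. If
$j=k$, both are at least $\half$ by eq.~(\ref{curv}).
\end{proof}

\begin{proof}[Proof of eq.~(\ref{step}) in cases (b) and (c)]
Given $h$, use the coupling of Lemma~\ref{cell} independently in every cell.
Suppose that $H$ and $V$ both occur, and choose a shortest path for each. Two
consecutive bonds of a shortest path lie in different cells, since otherwise
the third side of the cell would be an open shortcut.

By planarity the two paths share a site $v$, and necessarily $h_v=0$. A path
uses two cells at $v$ if it passes through $v$, and one if it ends there. There
are three possibilities.
\begin{itemize}
\item Both paths pass through $v$. Then $v$ belongs to at most three cells.
\item Exactly one path ends at $v$. Then $v$ is on the boundary and belongs to
at most two cells.
\item Both paths end at $v$. Then $v$ is a corner and belongs to at most one
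cell.
\end{itemize}
In each case some cell at $v$ is used by both paths. In that cell $v$ is a
singleton at neither level, which contradicts Lemma~\ref{cell}.

Thus $P(H)+P(V)\le1$. Lemma~\ref{criterion} gives
$\sum_{i,j}Z^\triangle_{ij}/Z^\triangle\ge\half$, and eq.~(\ref{tri}) completes
the proof.
\end{proof}

\subsection{Susceptibility and Surface Width}

From eqs.~(\ref{duality}) and (\ref{step}) and the bound $G_L\le G$ we obtain
\begin{equation}
\sum_{k\in\Z}G\bigl((k,L-1)\bigr)\ge\frac1{2L}\qquad\mbox{for all }L\ge2 .
\end{equation}
Summing over $L$ shows that the susceptibility is infinite. In cases (b) and
(c) the surface is then rough by (K2), and (K1) gives the logarithmic bound.

In case (a), suppose that $\sigma_L^2\le M$ for all even $L$. Move the centre
of the box to the origin. By (K1) there is an ergodic limit measure. It is
symmetric under $h\to-h$, and it satisfies the FKG inequality by (K4). Define
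$\omega^\pm$ and $\eta^\pm$ in the limit by the same rules as before. They are
ergodic, and the relations $\omega^\pm\preceq\eta^\pm$ pass to the limit.

We first show that $\omega^-$ percolates. In a finite box, let $B$ be the event
that the cluster of the origin at level $\half$ meets the boundary. When $B$
fails, reflecting this cluster reverses the sign of $\half-h_0$. Therefore
\begin{equation}
\half=\langle\half-h_0\rangle=\bigl\langle(\half-h_0)\,1_B\bigr\rangle
\le\bigl(M+\tfrac14\bigr)^{1/2}P(B)^{1/2}.
\end{equation}
On $B$ the cluster belongs to $\omega^-$. In the limit the origin thus lies in
an infinite cluster of $\omega^-$ with probability at least $1/(4M+1)$. By
ergodicity $\omega^-$ percolates almost surely, and by symmetry so does
$\omega^+$.

With a star denoting the planar dual, eq.~(\ref{match}) gives
\begin{equation}
\omega^-+(\half,\half)\ \preceq\ \eta^-+(\half,\half)
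=(\eta^+)^*\ \preceq\ (\omega^+)^* .
\end{equation}
Hence the dual of $\omega^+$ also percolates almost surely.

On the other hand, $\omega^+$ satisfies the hypotheses of (K3). By
eq.~(\ref{close}) it is an increasing function of $h$ and of independent
uniform variables, so it obeys the FKG inequality. It also has finite energy. A
bond can always be closed. To allow it to be open, raise each of its two
heights to $\max(h,0)$. The new heights have positive conditional probability,
and every bond state that was possible before remains possible.

We have reached a contradiction with (K3). The surface is therefore rough, and
(K1) completes the proof of Theorem~\ref{main}.\hfill$\square$

\medskip
The opposite bound for the ASOS model is van Beijeren's \cite{vB}; see also
\cite{BFL}. We recall the argument. Given all $|h_u-\half|$, the signs of
$\half-h_u$ form an Ising ferromagnet with plus boundary conditions and
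couplings at least $K/2$. If $K>\ln(1+\sqrt2)$, Griffiths' inequality bounds
\[
P(h_0=0)=\langle{\rm sgn}(\half-h_0)\rangle
\]
from below by Onsager's spontaneous magnetization at coupling $K/2$. By the
log-concavity in (K4), $\sigma_L^2$ is then bounded. Altogether,
\begin{equation}\label{bracket}
0.7452<K_*\le K_R^{ASOS}\le\ln(1+\sqrt2)<0.8814 .
\end{equation}

\section{Comparison with Previous Studies}

Table~\ref{tab} compares Theorem~\ref{main} with the best explicit ranges that
we know in the literature, and with the estimates of ref.~\cite{HP}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
model & previously proved rough & {\bf this work} & Monte Carlo \cite{HP}\\
\hline
ASOS & $K\le\frac14\ln2=0.173\ldots$ \cite{LO} & $K\le0.7452\ldots$ & $0.80608(2)$\\
DG & $K\le\frac13\ln2=0.231\ldots$ \cite{AHPS} & $K\le0.3465\ldots$ & $0.6653(2)$\\
XY & large $\beta$ \cite{FS,vEL} & $\beta\ge2.06$ & $1.1199(1)$\\
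\hline
\end{tabular}
\caption{Ranges of couplings in which the square lattice models are proved to
be rough, in the normalization of section~2.1.}\label{tab}
\end{table}

The closest earlier work is that of Lammers \cite{Lcub}. He proved roughness on
planar lattices of degree three, for convex potentials with
$w(1)/w(0)\ge\half$. The use of half-integer levels together with planar
non-coexistence comes from that paper, which builds on Sheffield's work
\cite{She}.

Let us start with the ASOS model. Lammers and Ott \cite{LO} proved roughness
for $K\le(\ln2)/m$ on periodic planar lattices of maximal degree $m$. Our range
on the square lattice is $4.3$ times as large. As $x_*<\half$, it even exceeds
the range that ref.~\cite{Lcub} gives for degree three. The new ingredients are
the shifted duality of eq.~(\ref{match}) and the site-by-site comparison of
Lemmas~\ref{local} and~\ref{global}.

We next turn to the DG and XY models. Aizenman, Harel, Peled and Shapiro
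\cite{AHPS} reduced the DG model to a model of degree three, at the price of a
factor $3$ in the coupling. Van Engelenburg and Lis \cite{vEL} used a related
modification of the lattice for the XY model. We know of no published explicit
bound on $\beta_R^{XY}$ as small as $2.06$. Combined with the sharpness theorem
of ref.~\cite{vEL}, our result gives $G(p)\ge1/(8|p|)$ for all $p\ne0$ and all
$\beta\ge2.06$.

Cluster rules on triangles are not new \cite{KD,CL}. Glazman and Lammers
\cite{GL} used percolation on triangles to treat Lipschitz functions on the
triangular lattice, down to the same value $w(1)/w(0)=1/\sqrt2$.
Lemma~\ref{cell} deals with unbounded gradients. Lemma~\ref{criterion} then
makes an FKG inequality for the rule~(\ref{rule}) unnecessary.

Finally, recent preprints \cite{OAI} establish Gaussian scaling limits
throughout the rough phase of the DG model, as well as the KT exponent and
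essential singularity of the XY model. These results concern the behaviour at
and near the transition, whereas ours concern its position.

\section{Conclusions and Outlook}

Matching the reflection clusters at two adjacent levels yields explicit rough
phases for the three SOS models of ref.~\cite{HP}. For the ASOS model the
proved range ends less than $8\%$ below the numerical roughening coupling. In
all three cases the divergence of the dual susceptibility follows from
planarity, Ginibre's inequality and a calculation at a single site or triangle.

For the DG and XY models a gap of almost a factor two remains. Much of it is
presumably due to the added diagonals, so a cluster rule that avoids them would
be of interest. For the Ising interface the reflection clusters are
three-dimensional and can pass over one another. Our planar argument does not
apply there.

\begin{thebibliography}{99}

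\bibitem{HP} M. Hasenbusch and K. Pinn, J. Phys. A 30 (1997) 63,
arXiv:cond-mat/9605019.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. 81 (1981) 527.

\bibitem{LO} P. Lammers and S. Ott, \emph{Delocalisation and
absolute-value-FKG in the solid-on-solid model}, arXiv:2101.05139.

\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled and J. Shapiro, \emph{Depinning
in integer-restricted Gaussian fields and BKT phases of two-component spin
models}, arXiv:2110.09498.

\bibitem{Gin} J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

\bibitem{Ldich} P. Lammers, \emph{A dichotomy theory for the height functions
of the BKT transition}, arXiv:2211.14365.

\bibitem{Lbij} P. Lammers, \emph{Bijecting the BKT transition},
arXiv:2301.06905.

\bibitem{BK} R. M. Burton and M. Keane, Commun. Math. Phys. 121 (1989) 501.

\bibitem{She} S. Sheffield, \emph{Random Surfaces}, Ast\'erisque 304 (2005).

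\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. of Math. 189
(2019) 75.

\bibitem{VMR} H. G. Evertz, M. Hasenbusch, M. Marcu, K. Pinn and S. Solomon,
Phys. Lett. B 254 (1991) 185.

\bibitem{vB} H. van Beijeren, Commun. Math. Phys. 40 (1975) 1.

\bibitem{BFL} J. Bricmont, J.-R. Fontaine and J. L. Lebowitz, J. Stat. Phys. 29
(1982) 193.

\bibitem{vEL} D. van Engelenburg and M. Lis, \emph{An elementary proof of phase
transition in the planar XY model}, arXiv:2110.09465.

\bibitem{Lcub} P. Lammers, \emph{Height function delocalisation on cubic planar
graphs}, Probab. Theory Relat. Fields 182 (2022) 531.

\bibitem{KD} D. Kandel and E. Domany, Phys. Rev. B 43 (1991) 8539.

\bibitem{CL} L. Chayes and H. K. Lei, J. Stat. Phys. 122 (2006) 647.

\bibitem{GL} A. Glazman and P. Lammers, \emph{Delocalisation and continuity in
2D: loop $O(2)$, six-vertex, and random-cluster models}, Commun. Math. Phys.
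(2025).

\bibitem{OAI} OpenAI, \emph{BKT universality for height and planar spin
fields}; \emph{The critical correlation exponent of the planar XY model};
\emph{Essential singularity of the correlation length in the planar XY model},
preprints (2026), github.com/openai/math.

\end{thebibliography}

\end{document}
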